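\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\Large A Short Proof that Shen's Metrics Have ${\bf K}=0$ and ${\bf S}=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Navigation in a rotating Euclidean tank gives, in every dimension, a Randers
metric with zero flag curvature and zero S-curvature which is not projectively
flat. This was discovered by Z. Shen. We give a short proof from the
definitions. There is a matrix $B$ of rank at most one such that the Riemann
curvature is $-B^2$ and the S-curvature is $-\tr B$. Both vanish because a
skew-symmetric matrix sends each vector to an orthogonal one.
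\end{abstract}

\section{Introduction}

A Riemannian metric of zero curvature is locally Euclidean. In Finsler
geometry, zero flag curvature is a much weaker condition, even for Randers
metrics. In 2001, Z. Shen \cite{Sh} showed this by solving the shortest time
problem in a rotating cylinder of water. In this paper we give a simple proof
of his theorem. The argument is the same for every rigid motion of the water,
so we state the result in that form.

\begin{thm}\label{main}
Let $n\geq 2$, let $Q$ be a skew-symmetric $n\times n$ matrix and let
$b\in\R^n$. Put $W:=Qx+b$ and $\Omega:=\{x\in\R^n \mid |W|<1\}$. Then
\be\label{F}
F(x,y):=\frac{\sqrt{\langle W,y\rangle^2+(1-|W|^2)|y|^2}-\langle W,y\rangle}
{1-|W|^2},\qquad y\in T_x\Omega=\R^n,
\ee
is a Finsler metric on $\Omega$ with ${\bf K}=0$ and ${\bf S}=0$.
\end{thm}

For the field
\be\label{tank}
W=(-x^2,\,x^1,\,0,\dots,0)
\ee
we have $|W|^2=(x^1)^2+(x^2)^2$ and $\langle W,y\rangle=-x^2y^1+x^1y^2$.
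In this case Theorem \ref{main} is exactly the main theorem of \cite{Sh}
(Theorem 1.1 there). The separate rigidity theorem of \cite{Sh}, on positively
complete metrics, is not our subject.

Several proofs are known. Shen writes $F=\alpha+\beta$, computes the geodesic
coefficients from those of $\alpha$ and the covariant derivative of $\beta$,
and substitutes them into the curvature formula entry by entry. The theorem
also follows from the classification of Randers metrics of constant flag
curvature by Bao, Robles and Shen \cite{BRS}, and from general curvature
formulas for navigation metrics \cite{CS,HM,IJM}. Gibbons, Herdeiro, Warnick
and Werner \cite{GHWW} observed that the example comes from flat spacetime in
rotating coordinates. The shortest earlier proof of ${\bf K}=0$ known to us
is that of Foulon and Matveev \cite{FM}, which applies to any Killing wind.
They transport geodesics and orthogonal Jacobi fields by the flow of $W$,
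compare the two fundamental tensors, use the Noether integral, and recover the
flag curvature by minimizing the second derivative of the squared length of a
Jacobi field. Xu, Matveev, Yan and Zhang \cite{XMYZ} extend this method to
homothetic winds and to the S-curvature.

The proof below needs no Jacobi fields, no covariant derivatives and no
comparison of fundamental tensors, and it quotes no theorem on curvature.
We differentiate the equation $|y-FW|=F$ once, and find that
\[
{\bf R}=-B^2,\qquad {\bf S}=-\tr B,\qquad\text{where}\quad
B:=Qz\,F_y,\quad z:=y-FW.
\]
The row vector $F_y$ is a multiple of $z^T$, and $z^TQz=0$. So both
quantities vanish.

The equation $|y-FW|=F$ and its consequence for the volume form are due to Shen
\cite{Sh}. Its derivative is also used in \cite{FM}. Formula (\ref{G}) for the
geodesic coefficients is a special case of a formula of Bao and Robles (see
\cite{BR,Ro}), and the rotation law (\ref{D}) is the infinitesimal form of the
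description of geodesics by Katok \cite{Ka} and Robles \cite{Ro}. We prove
these facts here. What we have not found in earlier work is the evaluation of
both curvatures through the square-zero matrix $B$.

\section{Preliminaries}

We fix notation and put the definitions in matrix form. Let $F(x,y)$ be a
Finsler metric on an open subset of $\R^n$. Thus, for $y\neq0$, $F$ is smooth,
positive and positively homogeneous of degree one in $y$, and the matrix
$g_{ij}:=\frac12[F^2]_{y^iy^j}$ is positive definite. All derivatives are
taken at $y\ne0$. Vectors are columns, the gradients $F_x,F_y$ are rows, and
$|\cdot|$ is the Euclidean norm.

The geodesic coefficients $G=(G^i)$ and the derivative $D$ along geodesics are
\[
G^i:=\frac14 g^{il}\Big\{[F^2]_{x^ky^l}\,y^k-[F^2]_{x^l}\Big\},\qquad
D:=y^j\frac{\pa}{\pa x^j}-2G^j\frac{\pa}{\pa y^j}.
\]
We apply $D$ to vectors and matrices entry by entry, so $Dx=y$ and $Dy=-2G$.
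The definition of $G$ is the Euler--Lagrange equation $D([F^2]_y)=[F^2]_x$.
Together with $2F^2=[F^2]_y\,y$, it gives $2D(F^2)=D(F^2)$. Hence
\be\label{EL}
DF=0,\qquad D(F_y)=F_x.
\ee

The Riemann curvature ${\bf R}=(R^i_{\ k})$ is defined by
\[
R^i_{\ k}:=2\frac{\pa G^i}{\pa x^k}-y^j\frac{\pa^2G^i}{\pa x^j\pa y^k}
+2G^j\frac{\pa^2G^i}{\pa y^j\pa y^k}
-\frac{\pa G^i}{\pa y^j}\frac{\pa G^j}{\pa y^k}.
\]
In terms of the Jacobian matrices $G_x$ and $G_y$, this reads
\be\label{R}
{\bf R}=2G_x-D(G_y)-(G_y)^2.
\ee
The flag curvature ${\bf K}$ is a quotient with numerator $g({\bf R}u,u)$, so
${\bf R}=0$ implies ${\bf K}=0$. The S-curvature of the Busemann--Hausdorff
volume form is
\be\label{S}
{\bf S}=\tr G_y-y^i\frac{\pa\ln\sigma}{\pa x^i},\qquad
\sigma(x):=\frac{{\rm Vol}\{y \mid |y|<1\}}{{\rm Vol}\{y \mid F(x,y)<1\}}.
\ee

\section{Geodesic Coefficients}

From now on $F$ is given by (\ref{F}). It has the form $\alpha+\beta$, where
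$\alpha$ is a Riemannian metric, $\beta$ is a 1-form, and $|\beta|<\alpha$ for
$y\neq0$. So $F$ is a Randers metric, and in particular a Finsler metric.
Indeed, $F>0$, and in $g(u,u)=F\,\alpha_{y^iy^j}u^iu^j+(F_yu)^2$ the first
term is positive unless $u=cy$, in which case the second term is $c^2F^2$.

By (\ref{F}), $F$ is the positive root of
$(1-|W|^2)F^2+2\langle W,y\rangle F-|y|^2=0$. That is,
\be\label{nav}
|z|=F,\qquad\text{where}\quad z:=y-FW.
\ee

\begin{lem}\label{lem}
The row vector $\ell:=F_y$ satisfies
\be\label{l}
\ell Qz=0,\qquad F_x=-F\ell Q,
\ee
\be\label{D}
D\ell=-F\ell Q,\qquad Dz=FQz.
\ee
The geodesic coefficients of $F$ are
\be\label{G}
G=-FQy+\tfrac12F^2QW.
\ee
\end{lem}
{\it Proof}: Differentiating $F^2=|z|^2$ and using $dW=Q\,dx$, we get
\[
(F+z^TW)\,dF=z^T(dy-FQ\,dx).
\]
Here $F+z^TW\geq F(1-|W|)>0$. Thus $\ell$ is a positive multiple of $z^T$, and
(\ref{l}) follows.

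By (\ref{EL}), $D\ell=F_x=-F\ell Q$. Since $Q$ is skew-symmetric, this gives
$D\ell^T=FQ\ell^T$ and $D|\ell|=0$. Now $z=(F/|\ell|)\,\ell^T$ and $DF=0$, so
$Dz=FQz$.

Finally, applying $D$ to $y=z+FW$ gives $-2G=FQz+FQy$, which is (\ref{G}).
\qed

\section{Proof of Theorem \ref{main}}

Let $B$ be the $n\times n$ matrix $Qz\,\ell$. By (\ref{l}) and (\ref{D}),
\[
\tr B=\ell Qz=0,\qquad B^2=Qz\,(\ell Qz)\,\ell=0,\qquad DB=F(QB-BQ).
\]
The differential of (\ref{G}) is $dG=-FQ\,dy+\frac12F^2Q^2dx-Qz\,dF$, and
$dF=\ell\,dy-F\ell Q\,dx$. Therefore
\[
G_y=-(FQ+B),\qquad G_x=\tfrac12F^2Q^2+FBQ.
\]
Since $DF=0$, we have $D(G_y)=-DB$, and (\ref{R}) becomes
\[
{\bf R}=F^2Q^2+2FBQ+F(QB-BQ)-(FQ+B)^2=-B^2=0.
\]
Thus ${\bf K}=0$.

By (\ref{nav}), the unit ball of $F$ at $x$ is the Euclidean unit ball
centered at $W$. So $\sigma=1$, and (\ref{S}) becomes
\[
{\bf S}=\tr G_y=-F\tr Q-\tr B=0.
\]
\qed

\section{Example}

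Shen also points out that the metric of the field (\ref{tank}) is neither
locally projectively flat nor Berwaldian. This too can be read off from
(\ref{G}), which gives
\[
G^1=Fy^2-\tfrac12F^2x^1,\qquad G^2=-Fy^1-\tfrac12F^2x^2,\qquad
G^i=0\quad(i\geq3).
\]
Suppose that $F$ is projectively flat or Berwaldian near some point. Then in
every coordinate system near that point, $G^i$ is a quadratic form in $y$ plus
a term $P(x,y)y^i$. Hence
\[
\Phi(y):=y^2G^1-y^1G^2
=F\,\big[(y^1)^2+(y^2)^2\big]-\tfrac12F^2\langle W,y\rangle
\]
is a cubic form, and so it is odd in $y$. But
$F(x,\pm y)=\alpha\pm\beta$ with $\beta=-\langle W,y\rangle/(1-|W|^2)$, so
\[
\Phi(y)+\Phi(-y)
=2\alpha\,\Big[(y^1)^2+(y^2)^2+\frac{\langle W,y\rangle^2}{1-|W|^2}\Big].
\]
This is positive when $y^1\neq0$, a contradiction. In particular, $F$ is
nowhere locally Minkowskian.

\begin{thebibliography}{99}

\bibitem{BR} D. Bao and C. Robles, {\it Ricci and flag curvatures in Finsler
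geometry}, in: A Sampler of Riemann--Finsler Geometry, MSRI Publications
{\bf 50}, Cambridge University Press, 2004, 197--259.

\bibitem{BRS} D. Bao, C. Robles and Z. Shen, {\it Zermelo navigation on
Riemannian manifolds}, J. Differential Geom. {\bf 66} (2004), 377--435.

\bibitem{CS} X. Cheng and Z. Shen, {\it Randers metrics of scalar flag
curvature}, J. Aust. Math. Soc. {\bf 87} (2009), 359--370.

\bibitem{FM} P. Foulon and V. S. Matveev, {\it Zermelo deformation of Finsler
metrics by Killing vector fields}, Electron. Res. Announc. Math. Sci.
{\bf 25} (2018), 1--7; arXiv:1710.01281.

\bibitem{GHWW} G. W. Gibbons, C. A. R. Herdeiro, C. M. Warnick and
M. C. Werner, {\it Stationary metrics and optical Zermelo--Randers--Finsler
geometry}, Phys. Rev. D {\bf 79} (2009), 044022; arXiv:0811.2877.

\bibitem{HM} L. Huang and X. Mo, {\it On the flag curvature of a class of
Finsler metrics produced by the navigation problem}, Pacific J. Math.
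{\bf 277} (2015), 149--168.

\bibitem{IJM} M. Inagaki, M. \'A. Javaloyes and P. Mar\c{c}al, {\it Null flag
curvature of anisotropically conformal pseudo-Finsler metrics},
arXiv:2611.21002.

\bibitem{Ka} A. B. Katok, {\it Ergodic perturbations of degenerate integrable
Hamiltonian systems}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 37} (1973),
539--576.

\bibitem{Ro} C. Robles, {\it Geodesics in Randers spaces of constant
curvature}, Trans. Amer. Math. Soc. {\bf 359} (2007), 1633--1651;
arXiv:math/0501358.

\bibitem{Sh} Z. Shen, {\it Finsler metrics with ${\bf K}=0$ and ${\bf S}=0$},
Canad. J. Math. {\bf 55} (2003), 112--132; arXiv:math/0109060.

\bibitem{XMYZ} M. Xu, V. S. Matveev, K. Yan and S. Zhang, {\it Some geometric
correspondences for homothetic navigation}, arXiv:1910.07435.

\end{thebibliography}

\end{document}
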